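\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\AAA}{\mathscr{A}}
\newcommand{\TTT}{\mathscr{T}}
\newcommand{\lcp}{\mathit{lcp}}
\newcommand{\sort}{\mathit{sort}}
\newcommand{\scan}{\mathit{scan}}
\newcommand{\bestlcp}{\mathit{best.lcp}}
\newcommand{\pp}{\mathinner{\ldotp\ldotp}}

\begin{document}

\title{Sorting Strings in External Memory at the Cost of Sorting Integers and Scanning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that $K$ strings occupying $N$ words can be sorted with
$O\bigl(\frac KB\log_{M/B}\frac KB+\frac NB\bigr)$ I/Os, where $M$ is the
memory size and $B$ the block size. This is the cost of sorting $K$ atomic
keys and reading the input once. Arge, Ferragina, Grossi and Vitter
identified it as the natural target in 1997. The best previous algorithm,
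by Fagerberg, Pagh and Pagh (2006), has an extra factor $\log(N/K)$ in the
first term.

Like that algorithm, ours is Monte Carlo with polynomially small error
probability, and it returns the sorted order together with the longest
common prefix array. The I/O bound holds in the worst case and needs no
tall-cache assumption. A cache-oblivious version achieves it when
$M\ge\max\{B^2,\log N\}$.

The technique uses an integer sorting algorithm as a black box. If $n$
integers can be sorted at the cost of $O(1+\log(n/M)/\lambda)$ scans, for
some $1\le\lambda\le\log M$, then $K$ strings can be sorted within the same
bound as $K$ integers, plus $O(N/B)$ I/Os.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The keys of a large data set are often much longer than a machine word.
Composite database keys, file names and DNA reads are examples. In internal
memory their length has only an additive effect on sorting: $K$ strings of
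total length $N$ can be sorted in $O(K\log K+N)$ time. The analogous bound
in the external memory model of Aggarwal and Vitter~\cite{AV} is
\begin{equation}
\label{eq:target}
O\bigl(\sort(K)+N/B\bigr)
\end{equation}
I/Os, where $\sort(K)=\Theta\bigl(\frac KB\log_{M/B}\frac KB\bigr)$ is the
cost of sorting $K>M$ atomic keys. The direct approaches miss this bound. If
the strings are moved, each merging pass costs $N/B$ I/Os. If only pointers
are moved, each comparison may cost an I/O.

Arge, Ferragina, Grossi and Vitter~\cite{AFGV} began the study of the
problem. They singled out~(\ref{eq:target}) as the natural guess, and showed
that it fails in a comparison model in which strings cannot be broken up.
Ferragina~\cite{Fer} describes a randomized algorithm that uses $O(N/B)$
I/Os in part of the parameter range. The closest work to ours is that of
Fagerberg, Pagh and Pagh~\cite{FPP}. Their Monte Carlo algorithm finds the
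sorted order and the longest common prefixes of neighbors in
\[
O\Bigl(\frac KB\,\log_{M/B}\frac KM\,\log\frac NK+\frac NB\Bigr)
\]
I/Os, and it works cache-obliviously if $M>B^{1+\epsilon}$. With
$h=\log_{M/B}(K/M)$, this exceeds~(\ref{eq:target}) by a factor of up to
$\Theta(\log h)$. The extra factor counts rounds of fingerprinting, each of
which halves the strings and costs a sort. Logarithmically many such rounds
also occur in later distributed and parallel algorithms~\cite{BSS,EFS}. To
our knowledge, it has remained open whether~(\ref{eq:target}) can be
achieved.

In this paper we achieve it. Our result parallels that of Amir,
Franceschini, Grossi, Kopelowitz, Lewenstein and Lewenstein~\cite{AFGKLL},
who make comparison-driven data structures in internal memory work on long
keys at an additive cost. They keep the keys in a list that records the
longest common prefix ($\lcp$) of each two neighbors. For a string outside
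the list, they remember only its \emph{best friend}, the most similar member
seen so far, and the $\lcp$ with it. This information replaces the repeated
reading of symbols. Their computation follows pointers, so it cannot be run
on disk as it stands. We show that a list need only be
\emph{almost} right. If the recorded $\lcp$ values are never too small and
are rarely too large, then an analogue of their best friends reduces the repair of the whole list
to the inspection of a few strings.

An almost right list can be obtained with very little data movement. The
strings stay where they are. In each of several rounds, every string sends a
hash value of one adaptively chosen symbol, and all the values sent by one
string fit together in $O(1)$ words. The permutation built so far is stored
as a sequence of stable partitions, which can be replayed on packed
messages. As a result, all the rounds together cost as much as one sort. The
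repaired list lets us shorten the strings by a factor $(N/K)^{1/4}$, and
four repetitions suffice.

Several ingredients are known. Shortening keys through a trie of their
fingerprints comes from~\cite{AN,AHNR} and was brought to external memory
in~\cite{FPP}. Measuring progress by either the key length or the number of
candidates is familiar from predecessor search~\cite{BF}. Stable
partitioning of packed values is used to build wavelet trees~\cite{BGKS,MNV}.
Our contribution is the adaptive guessing process, its implementation at the
cost of one sort, and the repair of its errors.

Both terms of~(\ref{eq:target}) have a clear source: the input must be read,
and finding the order of $K$ integers is the special case $N=K$. We do not
claim that $\sort(K)$ is a lower bound for unrestricted algorithms. Indeed,
Li, Li and Liu~\cite{LLL} recently sorted integers faster when the memory
holds few blocks. For this reason we prove our result for a black-box
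integer sorter, so that a larger denominator in the number of passes, up to
$\log M$, carries over to strings without loss. We make no claim of
practicality, and we leave open whether~(\ref{eq:target}) can be achieved
deterministically.

Section~\ref{sec:technique} states the main theorem and derives it from the
construction of what we call an $\lcp$ list. That construction is the
subject of Section~\ref{sec:list}. Section~\ref{sec:oblivious} gives the
cache-oblivious version, and Section~\ref{sec:applications} two
applications.

\section{The General Technique for Sorting Strings}
\label{sec:technique}

A word has $w=\Omega(\log N)$ bits. The memory holds $M$ words, an I/O
transfers $B$ consecutive words, and $M/B$ is at least a sufficiently large
constant. Internal computation, including the choice of uniform random
integers, is free. The input consists of $K\ge2$ nonempty strings of total
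length $N$, stored one after another with their lengths. Each symbol is a
word. To \emph{sort} the strings means to output their indices in
lexicographic order, with the value $\lcp(x,y)$ for each two neighbors $x,y$.
Here $\lcp(x,y)$ is the length of the longest common prefix.

We fix a constant $c\ge1$, write \emph{w.h.p.} for ``with probability
$1-O(N^{-c})$'', and assume that $N$ is large. Logarithms are binary, and
$\log^+t=\max\{0,\log t\}$. For a parameter $1\le\lambda\le\log M$, put
\[
\scan(n)=1+\frac nB,\qquad
\TTT(n)=\scan(n)\Bigl(1+\frac{\log^+(n/M)}{\lambda}\Bigr).
\]
Throughout, $\AAA$ is a deterministic algorithm that sorts any $n=O(N)$
integers of $O(1)$ words each in $O(\TTT(n))$ I/Os. Mergesort is such an
algorithm for $\lambda=\log(M/B)$, and for this value we write $\sort(n)$
in place of $\TTT(n)$. Note that $\TTT(O(n))=O(\TTT(n))$ and
$\TTT(n)=O(1+(n/B)\log n)$.

An \emph{$\lcp$ list} of a set of strings is an ordering $x_1,\dots,x_n$ in
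which, for every string $P$, the members that start with $P$ are
consecutive. It is represented by the indices of the strings and the values
$\lcp(x_{k-1},x_k)$. It need not be sorted, but it satisfies the identity
that underlies the sorted lists of~\cite{MM,AFGKLL}:
\begin{equation}
\label{eq:min}
\lcp(x_i,x_j)=\min_{i<k\le j}\lcp(x_{k-1},x_k)\qquad\text{for all }i<j.
\end{equation}
Conversely, an ordering that satisfies~(\ref{eq:min}) is an $\lcp$ list.

A set of strings is \emph{prefix-free} if its members are distinct and none
is a prefix of another. It is \emph{chained} if $x[k]=y[k]$ implies
$x[1\pp k]=y[1\pp k]$ for all members $x,y$ and all $k$. Let $p$ be a prime
of $O(w)$ bits that exceeds $2^w$ and $N^{c+4}$. The following theorem is
proved in Section~\ref{sec:list}.

\begin{theorem}
\label{the:list}
Consider a chained, prefix-free set of $n$ strings over $\mathbb Z_p$, each
of length $g\ge2$, where $g^4n=\Theta(N)$. An $\lcp$ list of this set can be
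computed w.h.p.\ in $O(\TTT(n)+\scan(N))$ I/Os.
\end{theorem}

In the rest of this section we derive the main result from it.

\begin{theorem}
\label{the:main}
There is a randomized algorithm that uses $O(\TTT(K)+N/B)$ I/Os in the worst
case and w.h.p.\ sorts $K$ strings of total length $N$. In particular,
$O(\sort(K)+N/B)$ I/Os suffice.
\end{theorem}

\subsection{Handling trees and tries}
\label{sub:trees}

Two files of records can be joined on a common field by $O(1)$ sorts.
Likewise, a batch of requests for symbols is served by sorting the requests,
scanning the strings, and sorting the answers. We also need Euler tours.

\begin{lemma}
\label{lem:tour}
Let a rooted tree with $n=O(N)$ nodes be given by parent pointers and by
keys that order siblings. In $O(\TTT(n)+\scan(N))$ I/Os we can w.h.p.\ list
its leaves from left to right. For each two consecutive leaves we also
obtain their lowest common ancestor and its two children leading to them.
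\end{lemma}

\begin{proof}
An Euler tour is obtained by $O(1)$ sorts and one list ranking, and a list
of $m$ elements can be ranked deterministically in $O(\sort(m))$
I/Os~\cite{CGGTVV,Arge}. To use $\AAA$ instead, we first apply the usual
random contraction. While $m>N/\log N$, flip a coin for each element, and
splice out the heads whose successors are tails. A round and its later
reversal cost $O(\TTT(m))$. By the bounded differences inequality, it
removes at least $m/5$ elements with probability $1-e^{-\Omega(m)}$, so the
costs form a geometric series. The remaining list is ranked in
$O(\sort(N/\log N))=O(\scan(N))$ I/Os. Between consecutive leaves the tour
ascends to their lowest common ancestor and then descends, so one scan gives
the output.
\end{proof}

\begin{lemma}
\label{lem:direct}
An $\lcp$ list of a chained, prefix-free set of total length $s=O(N)$ can be
computed w.h.p.\ in $O(\TTT(s)+\scan(N))$ I/Os.
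\end{lemma}

\begin{proof}
Since the set is chained, the pair $(k,x[k])$ is a unique name for the node
$x[1\pp k]$ of its uncompacted trie. For every string and every $k$, write
this name with the name of the parent, and remove duplicates by sorting. The
leaves of the trie are the strings. Lemma~\ref{lem:tour} lists them, and the
depths of the lowest common ancestors are the $\lcp$ values.
\end{proof}

\subsection{Shortening the strings}
\label{sub:shorten}

Let $X$ be a prefix-free set of total length $O(N)$ in which all lengths are
multiples of $m$. We view its members as sequences of \emph{chunks} of $m$
symbols. Choose $z\in\mathbb Z_p$ at random, and let
$\varphi(P)=\sum_kP[k]z^k\bmod p$ be the fingerprint of $P$, in the manner
of Karp and Rabin~\cite{KR}. The \emph{signature} of $x$ is the string
\[
\varphi(x[1\pp m]),\ \varphi(x[1\pp 2m]),\ \dots,\ \varphi(x).
\]
One scan computes all signatures. Two different prefixes of equal length
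have the same fingerprint with probability $O(N/p)$, and there are $O(N^2)$
pairs of prefixes. Thus w.h.p.\ no such collision occurs. The signatures are
then chained and prefix-free, and the $\lcp$ of two signatures is the number
of leading chunks on which the two strings agree.

The next lemma is a form of the reduction of~\cite{AN,AHNR,FPP}.

\begin{lemma}
\label{lem:reduce}
Suppose that $X$ has $n\ge2$ members, that no collision occurs, and that an
$\lcp$ list of the signatures is given. With $O(\TTT(n)+\scan(N))$ I/Os,
sorting $X$ reduces w.h.p.\ to sorting a set $Y$ of between $n$ and $2n$
distinct strings of length $m+2$.
\end{lemma}

\begin{proof}
Scan the list, keeping the rightmost path on a stack, to build the compacted
trie of the signatures. It has between $n$ and $2n$ edges. For every node
$v$ we record a number, its parent, its depth $d(v)$ in chunks, and its
leftmost leaf $x_v\in X$. For the edge from $u$ to its child $v$, let $y_v$
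consist of the number of $u$, chunk $d(u)+1$ of $x_v$, and the number of
$v$. These strings form $Y$.

Edges with the same leftmost leaf start at different depths, so no chunk of
$X$ is requested twice. We sort the requests and write $Y$ during one scan of
$X$. The chunks themselves are never permuted.

The chunks that belong to different children of $u$ are different. In the
sorted order of $Y$, the strings of these children are consecutive and are
ordered by their chunks. We order the siblings accordingly and apply
Lemma~\ref{lem:tour}, which lists $X$ lexicographically. Suppose that two
consecutive leaves lie below the children $v$ and $v'$ of their lowest
common ancestor $u$. Then $y_v$ and $y_{v'}$ are neighbors in sorted $Y$,
and the $\lcp$ of the leaves is $m\,d(u)+\lcp(y_v,y_{v'})-1$.
\end{proof}

We can now prove Theorem~\ref{the:main}. Add one to every symbol, and append
the two symbols $0,i$ to the $i$th string. The set becomes prefix-free, and
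the order and $\lcp$ of unequal strings are preserved. For equal strings the
$\lcp$ grows by one, which we correct at the end using their lengths.
Further padding with zeros affects neither the order nor the $\lcp$ values.

Let $g=\lceil(N/K)^{1/4}\rceil+1$, so that $g\ge2$ and $N\le g^4K\le81N$. Pad
the strings to multiples of $m=g^4$. Their total length is $O(N)$, and that
of their signatures is at most $(N+2K)/g^4+K\le4K$.
Lemmas~\ref{lem:direct} and~\ref{lem:reduce} leave us with strings of the
common length $\ell_1=g^4+2$.

For $j=1,\dots,4$, take $m=\lceil\ell_j/g\rceil$ and pad the current strings
to length $gm$. Their signatures, computed with a fresh $z$, have length
$g$. Theorem~\ref{the:list} and Lemma~\ref{lem:reduce} replace the strings
by new ones of length $\ell_{j+1}=m+2\le\ell_j/g+3$. The number of strings
stays between $K$ and $32K$, and their length is $O(g^4)$, so the hypotheses
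hold at every step. Finally $\ell_5<7$, and $\AAA$ sorts the last set
directly. We then unwind the five reductions. The total cost is
$O(\TTT(K)+N/B)$.

To make this a worst-case bound, we stop whenever a contraction round
removes too few elements, or a test in Section~\ref{sec:list} fails. We also
stop if a fingerprint collision leaves a step with malformed input, such as
a node without a unique parent or a request out of range. The joins that
perform the step detect this. Stopping counts as an error, and the total
error probability is $O(N^{-c})$.

\section{\boldmath Construction of the $\lcp$ List}
\label{sec:list}

We now prove Theorem~\ref{the:list}. If $g^3\ge\log n$, then
$\TTT(gn)=O(1+g^4n/B)$, and Lemma~\ref{lem:direct} suffices. Assume
therefore that $g^3<\log n$. In this case $\log N=\Theta(\log n)$, so $n$ is
large. Put
\[
b=\Bigl\lfloor\frac{\log n}{g}\Bigr\rfloor,\qquad D=2^{b/4},\qquad R=9g.
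\]
Then $b\ge(\log n)/(2g)\ge\frac12\log^{2/3}n$, and consequently
\[
g<2^b\le\sqrt n,\qquad D\ge36g^2.
\]
We call a value of $O(b)$ bits \emph{short}. Arrays of short values are
stored packed, so that $g$ values take $O(1)$ words.

Section~\ref{sub:guess} describes a process that guesses an $\lcp$ list.
Sections~\ref{sub:messages} and~\ref{sub:hash} implement it, and
Section~\ref{sub:repair} corrects its mistakes.

\subsection{\boldmath Guessing the $\lcp$ values}
\label{sub:guess}

The process maintains an arrangement of the strings in positions
$1,\dots,n$, divided into intervals called \emph{groups}. Each group has a
\emph{depth} in $\{0,\dots,g\}$, which is the number of leading symbols that
its members are believed to share. Initially the strings are in input order
and form one group of depth $0$.

There are $R$ rounds. In a round, the \emph{probe} of a string $x$ in a
group of depth $d$ is $x[d+1]$ if $d<g$, and $0$ if $d=g$. We choose a
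function $h:\mathbb Z_p\to\{0,\dots,2^b-1\}$, and call its value on the probe
the \emph{digit} of $x$. Each group $G$, of depth $d$, is treated as follows.
\begin{enumerate}
\item Sort $G$ stably by digit. The strings with a common digit form a new
  group $G'$.
\item If $|G'|\ge|G|/D$, then $G'$ is \emph{heavy} and gets depth
  $\min\{d+1,g\}$. Otherwise it is \emph{light} and gets depth $d$.
\end{enumerate}
A string enters a light group at most $\log n/\log D\le8g$ times. Hence it
enters a heavy group at least $g$ times, and all final groups have depth $g$.

Let $x_1,\dots,x_n$ be the final arrangement. For $2\le k\le n$, the
\emph{guess} $\gamma_k$ is the depth of the last group that contains both
$x_{k-1}$ and $x_k$. A string never leaves the interval of a group that it
once belonged to. So this is also the last group whose interval contains
the positions $k-1$ and $k$. Whatever functions are chosen, the guesses err
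in only one direction.

\begin{lemma}
\label{lem:onesided}
For all $i<j$ we have $\lcp(x_i,x_j)\le\min_{i<k\le j}\gamma_k$.
\end{lemma}

\begin{proof}
Let $G$ be the last group that contains $x_i$ and $x_j$, and let $d$ be its
depth. It contains all of $x_i,\dots,x_j$, and depths never decrease. Thus
$\gamma_k\ge d$ for $i<k\le j$. If $G$ is final, then $d=g$ and we are done.
Otherwise $x_i$ and $x_j$ received different digits in $G$. This implies
$d<g$ and $x_i[d+1]\ne x_j[d+1]$.
\end{proof}

Call $k$ a \emph{break} if $\lcp(x_{k-1},x_k)<\gamma_k$. To bound the number
of breaks, fix a round. A \emph{random pair} $(x,y)$ is obtained by choosing
$x$ uniformly among all strings, and then $y$ uniformly in the group of $x$.
A function \emph{confuses} the pair if their probes differ but their digits
are equal. It is \emph{good} for the round if it confuses a random pair with
probability at most $D^{-2}$.

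\begin{lemma}
\label{lem:breaks}
If a good function is used in every round, there are at most $n/g$ breaks.
\end{lemma}

\begin{proof}
In each heavy group $G'$ created from a group $G$, fix a most frequent
probe. The members of $G'$ with another probe are \emph{misled} in this
round. The probe of a misled string $x$ is shared by at most half of $G'$.
Therefore $x$ is confused with at least $|G'|/2\ge|G|/(2D)$ members of $G$.
If $s$ strings are misled in the round, it follows that
$s/(2Dn)\le D^{-2}$, that is, $s\le2n/D$. Over all rounds, at most $18gn/D$
strings are misled.

Suppose that $x_{k-1}$ and $x_k$ are never misled, and that
$\gamma_k=d\ge1$. In some round the depth of their common group rose from
$d-1$ to $d$. Both had the fixed most frequent probe in that round, so
$x_{k-1}[d]=x_k[d]$. The set is chained, and hence
$\lcp(x_{k-1},x_k)\ge d$. Thus every break is next to a misled string, and
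there are at most $36gn/D\le n/g$ breaks.
\end{proof}

\subsection{Sending short messages}
\label{sub:messages}

The strings remain on disk in input order. We cannot afford to move even
their indices in every round, so the arrangement is kept implicitly. For
each round we store a packed \emph{log}, consisting of the group boundaries
and the digits, both in the arrangement at the start of that round.

A \emph{transfer} takes one short message per string and permutes the
messages from input order to the current arrangement, or back. A forward
transfer \emph{replays} the rounds in order. In each of them it attaches the
logged digits to the messages, and sorts every group stably by digit. A
backward transfer undoes the replays in reverse order.

\begin{lemma}
\label{lem:transfer}
At any point of the process, a transfer costs $O(g+n/B+\TTT(n)/g)$ I/Os.
\end{lemma}

The proof uses distribution sort on packed records. Let
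$r=\max\{16,\lfloor2^{\lambda/4}\rfloor\}$, so that $\log r=\Theta(\lambda)$.
A \emph{load} consists of $H=\Theta(gM)$ short records, with the constant
chosen so that a load can be processed in memory. Since $\lambda\le\log M$
and $M$ exceeds a large constant, we have $H\ge gr^2$.

\begin{lemma}
\label{lem:distribute}
A segment of $m>H$ short records, each with a digit, can be stably
distributed into at most $2r+1$ buckets in $O(m/(gB))$ I/Os. The buckets
cover disjoint, increasing ranges of digits and depend only on the digits.
Each bucket has a single digit value or at most $m/\sqrt r$ records. Given
the digits in their original order, the inverse permutation can be applied
within the same bound.
\end{lemma}

\begin{proof}
We choose pivots as in~\cite{AV}. Sort each of the at most $2m/H$ loads in
memory and copy every $r$th digit to a sample, which gets size $q\le m/r$.
The pivots are the at most $r$ sample elements whose ranks are multiples of
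$\lceil q/r\rceil$. If $q\le H$, they are found in memory. Otherwise we run
median-of-medians selection~\cite{BFPRT} once per pivot, at $O(q/(gB))$ I/Os
each.

There is a bucket for each pivot value, and one for each open interval into
which the pivots cut the line. Such an interval contains at most
$q/r\le m/r^2$ sample elements. A load that contributes $k$ of them has fewer
than $(k+1)r$ records in the interval. The size of the bucket is therefore
at most
\[
r\Bigl(\frac m{r^2}+\frac{2m}H\Bigr)\le\frac{3m}r\le\frac m{\sqrt r}.
\]

The memory may hold fewer than $r$ blocks, so we distribute with the help of
$\AAA$. Arrange each original load stably by bucket, and cut the records of
each bucket into \emph{packets} of $g$ records, the last one possibly
smaller. A packet carries its bucket number, a serial number and its size,
and occupies $O(1)$ words. A load gives at most $H/g+2r+1\le2H/g$ packets, so
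there are $t\le4m/g$ packets in all.

Cut the file of packets into \emph{portions} of $rM$ packets. Sort each
portion with $\AAA$, by bucket and then by serial number. As
$\log r=O(\lambda)$, this costs $O(\scan(t))$ in total. If there is more
than one portion, go through the buckets in order, and for each bucket
collect its piece from every portion. There are $O(r\cdot t/(rM))=O(t/M)$
pieces, and each costs $O(1)$ I/Os in addition to being scanned. Unpacking
completes the distribution. Since $m>H$, the cost is $O(m/(gB))$.

For the inverse, first distribute the digits alone, and put the given
messages into the resulting packets. Then return the pieces to their
portions, sort each portion by serial number, and restore the order of each
load in memory.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
To replay a round, we sort all groups of at most $H$ records during one
scan. We apply Lemma~\ref{lem:distribute} to each larger group. Buckets
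known to have a single digit value are finished. All other buckets of at
most $H$ records are sorted in one more scan of the segment, and the
remaining ones are treated recursively. For a backward replay, we
distribute the digits on the way down the recursion and move the messages
on the way up. Apart from the first scan, we charge $O(1/(gB))$ I/Os to a
record for each distribution in which it takes part.

Let $s_0\ge s_1\ge\cdots$ be the sizes of the successive groups of one
string. Records with the same digit are never separated in a replay. Hence,
in round $j$, each distributed segment that contains the string has size
between $\max\{s_j,H\}$ and $s_{j-1}$. These sizes decrease by a factor of at
least $\sqrt r$ at each step, so their number is at most
\[
1+\frac2{\log r}\,\log\frac{\max\{s_{j-1},H\}}{\max\{s_j,H\}}.
\]
The sum over the rounds telescopes to $O(g+\log^+(n/M)/\lambda)$. The first
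scans cost $O(R\cdot\scan(n/g))$ together. The total is
\[
O\Bigl(g+\frac nB+\frac n{gB}\cdot\frac{\log^+(n/M)}\lambda\Bigr).\qedhere
\]
\end{proof}

\subsection{Choosing the hash functions}
\label{sub:hash}

We draw functions $h(u)=((\alpha u+\beta)\bmod p)\bmod2^b$, with random
$\alpha\ne0$ and $\beta$ in $\mathbb Z_p$. Two different probes collide with
probability at most $2^{-b}$~\cite{CW}. One draw does not give a good
function with high enough probability. We therefore test candidates on a
sample, using the Occam's razor argument of~\cite{BEHW}.

\begin{lemma}
\label{lem:round}
A round can be carried out with $O(1)$ transfers and $O(\scan(gn))$ further
I/Os. With probability $1-O(N^{-c-1})$ it is completed with a good function.
\end{lemma}

\begin{proof}
For each position we store the endpoints and the depth of its group, and its
guess once that is known. This array is indexed by position and is never
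permuted.

Draw $2^{b-1}$ independent random pairs, represented by their positions. To
do so, draw and sort the first positions, scan the array to find their
groups, and draw the second positions. Give the at most $2^b$ chosen
positions distinct nonzero short tags, and give the others the tag $0$. A
backward transfer delivers to every string its depth and its tag. One scan
of the strings extracts all probes, and a join on the tags gives the probes
of the sampled pairs. The sorts involve $O(\sqrt n)$ records and cost
$O(\scan(n))$.

Independently, draw $k=\lceil(c+1)\log N\rceil$ candidate functions. Take the
first one that confuses no sampled pair, and stop if there is none. The
tests cost $O(1+k2^b/B)=O(\scan(n))$, as a sample smaller than a block stays
in memory. For a fixed sample, each candidate is rejected with probability
at most $1/2$. So all are rejected with probability at most $N^{-c-1}$. For
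fixed candidates, the probability that one that is not good passes the test
is at most
\[
k\,(1-D^{-2})^{2^{b-1}}\le k\exp(-2^{b/2-1})=N^{-\omega(1)}.
\]

Finally, compute the digits in input order and transfer them forward. Store
them in the log of the new round, and replay this round on the digits
themselves. This costs no more than another transfer. A constant number of
scans now finds the new groups and their depths. At every new boundary we
record, as the guess, the depth of the group that was split.
\end{proof}

\subsection{Best friends for repairing the list}
\label{sub:repair}

Suppose that the final arrangement, the guesses and the breaks are known,
and that there are at most $n/g$ breaks. Cut the arrangement into
\emph{runs}, by cutting between $x_{k-1}$ and $x_k$ at every break $k$.
Inside a run, the guesses are the true values for neighbors. The inequality
$\ge$ in~(\ref{eq:min}) holds for any sequence of strings, and
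Lemma~\ref{lem:onesided} gives $\le$. So each run is an $\lcp$ list.

Let $Z$ be the set of first and last strings of the runs. Its total length
is at most $2g(1+n/g)=O(n)$. For a string $x$ in a run that begins with $a$
and ends with $a'$, define
\[
\bestlcp(x)=\max\{\lcp(a,x),\lcp(x,a')\}.
\]
This equals $g$ if $x\in Z$. Otherwise the two terms are a prefix minimum and
a suffix minimum of the guesses in the run, so two scans compute all these
values. The end of the run that attains the maximum is the \emph{best
friend} of $x$. As in~\cite{AFGKLL}, it can stand in for $x$, because no
string elsewhere matches a longer prefix of $x$.

\begin{lemma}
\label{lem:friend}
If $y$ is not in the run of $x$, then $\lcp(x,y)\le\bestlcp(x)$.
\end{lemma}

\begin{proof}
Let $x=x_i$ and $y=x_j$, and assume by symmetry that $i<j$. Let $x_e$ be the
last string of the run of $x$, so that $i\le e<j$. If $i=e$, then
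$\bestlcp(x)=g$. Otherwise, Lemma~\ref{lem:onesided} gives
\[
\lcp(x_i,x_j)\le\min_{i<k\le j}\gamma_k\le\min_{i<k\le e}\gamma_k
=\lcp(x_i,x_e).\qedhere
\]
\end{proof}

Let $U$ be the uncompacted trie of $Z$, whose nodes we identify with the
prefixes that they spell. Call $x[1\pp\bestlcp(x)]$ the \emph{stem} of $x$.
It is a prefix of the best friend of $x$. By Lemma~\ref{lem:friend} and the
definition of $\bestlcp$, it is the longest prefix of $x$ that is a node
of~$U$.

\begin{lemma}
\label{lem:repair}
An $\lcp$ list of all $n$ strings can be computed w.h.p.\ from the runs in
$O(\TTT(n)+\scan(N))$ I/Os.
\end{lemma}

\begin{proof}
Build $U$ as in Lemma~\ref{lem:direct}. Fetch one symbol of each string to
obtain the name of its stem, and attach the string as a new leaf below the
stem. At each node, put the new leaves first, ordered by their positions in
the arrangement, and then the other children in any order. Each member of
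$Z$ is its own stem, so the leaves of the resulting tree are exactly the $n$
new ones. The tree has $O(n)$ nodes, and we list its leaves by
Lemma~\ref{lem:tour}. All this stays within the stated cost.

We claim that the leaf order is an $\lcp$ list. Let $P$ be a prefix of some
string.
\begin{enumerate}
\item Suppose that $P$ is a node of $U$. A string starts with $P$ if and only
  if its stem does. These strings are the leaves below $P$, and they are
  consecutive.
\item Suppose that $P$ is not a node of $U$. All strings that start with $P$
  have the same stem, namely the longest prefix of $P$ in $U$, and it is
  shorter than $P$. By Lemma~\ref{lem:friend} they lie in one run. The run
  is an $\lcp$ list, so they occupy consecutive positions in it. Hence they
  are consecutive, and in the same order, among the leaves attached to
  their stem.
\end{enumerate}

It remains to find the $\lcp$ of a leaf $x_i$ and the next leaf $x_j$. If
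$j=i+1$ and they are in one run, it is $\gamma_j$. Otherwise, by the second
case, their longest common prefix must be a node of $U$. By the first case
this node is their lowest common ancestor, and we output its depth.
\end{proof}

\subsection{Combining the steps (Theorem~\ref{the:list})}
\label{sub:combine}

We run the $R$ rounds by Lemma~\ref{lem:round}. That lemma holds for every
outcome of the earlier rounds, and $R=O(\log N)$, so w.h.p.\ all the
functions are good. The guesses that were not recorded are set to $g$.

Next we make the arrangement explicit. We split the index of every string
into $O(g)$ short pieces and send them by $O(g)$ forward transfers. As the
set is chained, $k$ is a break exactly when $\gamma_k\ge1$ and
$x_{k-1}[\gamma_k]\ne x_k[\gamma_k]$. Thus one batch of at most $2n$ symbol
requests finds all the breaks. We stop if there are more than $n/g$, which by
Lemma~\ref{lem:breaks} does not happen when the functions are good.
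Otherwise we apply Lemma~\ref{lem:repair}.

There are $O(g)$ transfers altogether. By Lemma~\ref{lem:transfer}, the total
cost is
\[
O\Bigl(g\bigl(g+n/B+\TTT(n)/g+\scan(gn)\bigr)+\TTT(n)+\scan(N)\Bigr)
=O\bigl(\TTT(n)+\scan(N)+g^2\bigr).
\]
If $gn>B$, then $g^2\le g^3n/B=O(N/B)$. If $gn\le B$, we solve the whole
instance in memory instead. This proves Theorem~\ref{the:list}.

\section{The Technique in the Cache-Oblivious Model}
\label{sec:oblivious}

We turn to the ideal-cache model~\cite{FLPR}, where the algorithm does not
know $M$ and $B$, and blocks are replaced optimally.

\begin{theorem}
\label{the:oblivious}
There is a cache-oblivious algorithm that w.h.p.\ sorts $K$ strings of total
length $N$. If $M\ge\max\{B^2,\log N\}$, it uses $O(\sort(K)+N/B)$ I/Os in
the worst case.
\end{theorem}

We use two known deterministic algorithms, both with linear space. If
$M=\Omega(B^{1+\epsilon})$ for a fixed $\epsilon>0$, lazy funnelsort sorts
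$n$ records in $O(\scan(n)(1+\log_Mn))$ I/Os~\cite{FLPR,BrF}. If $M\ge B^2$,
this bound is $\Theta(\sort(n))$, and a list of $n$ elements can be ranked
within it~\cite{ABDHM}. With these in place, our algorithm refers to $M$ and
$B$ only in the replay of a round and in the last paragraph of
Section~\ref{sub:combine}.

\begin{lemma}
\label{lem:oblivious}
If $M\ge\max\{B^2,\log N\}$, a round can be replayed cache-obliviously, in
either direction, in $O\bigl(1+\frac n{gB}(1+b/\log M)\bigr)$ I/Os.
\end{lemma}

\begin{proof}
Cut the positions into \emph{tiles} of length $\rho=2^{3b}$. Sort the records
of each tile by group, digit and position, with groups and positions
numbered within the tile. The records are short, and so are all pointers
that lazy funnelsort needs for one tile. We run it in a packed work area,
where it sees blocks of $B'=\Theta(gB)$ cells and a cache of $M'=\Theta(gM)$
cells. Since $g\le\log N\le M$, we have $B'=O(M^{3/2})$ and
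$M'/B'=\Omega(\sqrt M)$, so $M'=\Omega(B'^{4/3})$. Hence the tiles are sorted
within the stated bound. The additive constant per tile matters only if
$\rho<B'$, and then the reused work area stays in cache.

Groups that lie inside a tile are now sorted, and are copied to the output.
At most $n/\rho$ groups cross tile boundaries, and the boundaries cut them
into at most $2n/\rho$ parts. Each part consists of at most $2^b$
\emph{pieces} of equal digits. We finish these groups from left to right by
counting sort, reusing one table of $2^b$ counters. A first pass over the
group adds up the lengths of the pieces. After prefix sums in the table, a
second pass copies each piece to its place.

Let $\delta>0$ be a small constant. If $2^b\ge\delta B$, the number of pieces
and table operations is $O(2^bn/\rho)=O(n/2^{2b})=O(n/(gB))$, and each may
cost $O(1)$ I/Os in addition to scanning. If $2^b<\delta B$, the cache has
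more than $2^b/\delta$ blocks. It can then hold the table, as well as the
first and the current block of each of the $2^b$ output streams. So every
block is loaded $O(1)$ times, and the table has only $2^b\le n/g$ entries.
In both cases the cost is $O(1+n/(gB))$.

For a backward replay, sort the tiles without the messages and compute the
same counters. Then run the copying pass with the messages moving in the
opposite direction, and sort each tile by position.
\end{proof}

A transfer consists of at most $9g$ replays. Since $b\le(\log n)/g$, it costs
$O(g+n/B+\sort(n)/g)$, which is the bound of Lemma~\ref{lem:transfer}. It
remains to absorb the term $g^2$ in Section~\ref{sub:combine} without testing
whether $gn\le B$. The algorithm works in $O(N)$ words of space. If these fit
in the cache, its whole cost is $O(\scan(N))$. Otherwise
$N=\Omega(M)=\Omega(B^2)$, so $N/B=\Omega(\sqrt N)$, whereas $g^2<\log n$.
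This proves Theorem~\ref{the:oblivious}.

\section{Applications of the Technique}
\label{sec:applications}

The first application is a counterpart of the transformation
of~\cite{AFGKLL}, for external memory and for keys that are known in
advance.

\begin{corollary}
Suppose that an algorithm accesses its $K$ one-word keys only by copying and
comparing them, and uses $C$ I/Os. It can be run on $K$ given strings of
total length $N$, with references in place of keys in its output, using
$O(C+\TTT(K)+N/B)$ I/Os. The result is correct w.h.p.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{the:main}. Two neighbors are equal exactly when their
$\lcp$ equals both lengths. We can therefore assign ranks, with equal ranks
for equal strings, and return them to input order by sorting. Run the
algorithm on the ranks, each accompanied by the index of its string.
\end{proof}

The second application is searching an unsorted dictionary for a batch of
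queries.

\begin{corollary}
Let a dictionary and a batch of queries consist together of $K$ strings of
total length $N$. In $O(\TTT(K)+N/B)$ I/Os we can w.h.p.\ find, for every
query, the largest dictionary string not exceeding it, the smallest one
exceeding it, and one that has the longest common prefix with it.
\end{corollary}

\begin{proof}
Sort all strings together, giving the dictionary strings the smaller indices
so that they come first among equals. A forward and a backward scan find the
nearest dictionary string on each side of every query, where one exists.
By~(\ref{eq:min}), running minima give the $\lcp$ of the query with both,
and the larger value is the maximum over the whole dictionary.
\end{proof}

\end{document}
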